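\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\bA}{\mathbf A}
\newcommand{\Op}{\Omega'}
\newcommand{\cOp}{\overline{\Omega'}}

\title{Inverse problems with internal data:\\ direct proofs of linearized uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kuchment and Steinhauer obtained generic injectivity for several linearized
hybrid imaging problems from analytic Fredholm theory and complex geometrical
optics. We give short proofs that use neither. In three of the four problems
they studied there is no kernel at any smooth admissible background. In the
fourth, acousto-electric tomography, a small perturbation of the conductivity
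removes the kernel, and two boundary inputs suffice. The good parameters
contain an open dense set in every H\"older norm and a dense $G_\delta$ in the
uniform norm. Openness in the uniform norm, as originally stated, is impossible.
\end{abstract}

\section*{Introduction}

In \cite{KS2}, Kuchment and Steinhauer proved four theorems on linearized
problems with internal data. Their Theorem 1 gives stability, up to a
finite-dimensional kernel, in \emph{ultrasound modulated optical tomography}
(UMOT). Their Theorems 4, 6 and 8 give generic injectivity for the data
$e^{\sigma}|\nabla u|^p$ with $0<p<1$, for \emph{acousto-electric tomography}
(AET), and for \emph{quantitative photoacoustic tomography} (QPAT). Each
genericity proof imports a semi-Fredholm theorem from \cite{KS1}, establishes
injectivity at one special background, joins every other background to it by a
complex path built from complex geometrical optics (CGO) solutions, and applies
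an analytic Fredholm theorem.

Several related results are known. The semi-Fredholm estimate for UMOT goes
back to \cite{AB}. For $p<1$, Montalto and Stefanov \cite{MS} proved
injectivity on $H^1_0$ by an energy argument; our inequality \eqref{E:coer} is
a version of it. For QPAT, Sun, Yang and Yang \cite{SYY} recently proved
linearized injectivity for CGO illuminations, and deduced stability using
\cite{KS1}. Like them, we use the transport fields of \cite{BU,BR}. For AET,
see \cite{KK} for constant backgrounds, and \cite{Bal2,BGM} for injectivity
with further boundary conditions or measurements.

Our aim is to do without all four steps above. Section \ref{S:umot} shows by
the maximum principle that the UMOT kernel is zero. Section \ref{S:prelim}
contains two elementary facts about operators. In Section \ref{S:uniq}, one
identity each settles the case $p<1$ and QPAT (Theorems \ref{T:p} and
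\ref{T:qpat}). For AET (Theorem \ref{T:aet}) we differentiate the equation for a
kernel element with respect to the conductivity and test the result twice. The
idea of perturbing a kernel of least dimension is classical \cite{Al}, and the
use of rapidly oscillating perturbations for this purpose is Henry's \cite{He}.
Section \ref{S:lemmas} proves three technical lemmas. No result of
\cite{KS1,KS2} is used.

The statements of \cite{KS2} need the following adjustments, which are
discussed in Section \ref{S:remarks}.
\begin{itemize}
\item Openness cannot refer to the uniform norm, because a generic continuous
coefficient gives an unbounded operator. Definition \ref{D:gen} replaces it.
\item In UMOT, ``Fredholm'' must mean ``left semi-Fredholm''.
\item The planar statements tacitly require a convex domain.
\item The displayed list of AET data for $n=3$ omits one functional, $A_{f_m}$,
that the proof in \cite{KS2} uses. We include it. Remark \ref{R:list} says what
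we can and cannot prove without it.
\end{itemize}

\section{UMOT: data containing a Green's function}\label{S:umot}

Throughout, $\Op\Subset\Omega''\Subset\Omega\subset\R^n$ are smooth bounded
domains, coefficients and boundary data are real, and perturbations given on
$\Op$ are extended by zero. Unmarked norms and inner products of functions are
those of $L^2$.

In this section $n=3$ and $L=-\Delta+e^\mu$, where $\mu\in L^\infty(\Op)$. Let
$B_1$ be a Dirichlet or Robin boundary operator and $B_2$ a Robin one, with
smooth nonnegative Robin coefficients. Let $u$ solve $Lu=0$, $B_1u=s$, where
$s\ge0$ and $s\not\equiv0$. Fix $\eta\in\partial\Omega$ and put
$g=G(\eta,\cdot)$, where $G$ is the Green's function of $(L,B_2)$. (For a
Dirichlet $B_2$ one would have $g=0$, and no data.) Both $u$ and $g$ are
positive $C^1$ functions in $\Omega$. The data are $F(\mu)=ug$.

Write $L_j^{-1}:L^2\to H^2$ for the inverse of $L$ under the condition $B_j=0$.
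By the resolvent identity, and since $H^2(\Omega'')$ is an algebra, $F$ is
Fr\'echet differentiable from $L^\infty(\Op)$ to $H^2(\Omega'')$, with
\begin{equation}\label{E:dF}
dF(h)=gv+uy,\qquad v=-L_1^{-1}(e^\mu uh),\quad y=-L_2^{-1}(e^\mu gh).
\end{equation}

\begin{theorem}\label{T:umot}\leavevmode
\begin{enumerate}
\item If $\mu$ is smooth and $\chi\in C_c^\infty(\Omega'')$ equals $1$ near
$\cOp$, then $\chi\,dF\chi$ is a pseudo-differential operator of order $-2$,
elliptic near $\cOp$.
\item $C^{-1}\|h\|\le\|dF(h)\|_{H^2(\Op)}\le C\|h\|$ for all $h\in L^2(\Op)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In the interior, $L_j^{-1}$ has principal symbol $|\zeta|^{-2}$. So
\eqref{E:dF} gives the principal symbol $-2\chi^2e^\mu ug|\zeta|^{-2}$ in (1).
It also gives the upper bound in (2).

Put $\phi=v/u$ and $\psi=y/g$. Then $dF(h)=ug(\phi+\psi)$ and
\begin{equation}\label{E:phi}
\Delta\phi+2\nabla\log u\cdot\nabla\phi=e^\mu h
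=\Delta\psi+2\nabla\log g\cdot\nabla\psi .
\end{equation}
Hence, on $\Op$,
\begin{equation}\label{E:reg}
\Delta\big(dF(h)/(ug)\big)=2e^\mu h+Kh,\qquad K\text{ compact on }L^2(\Op).
\end{equation}
It is therefore enough to prove injectivity.

Suppose that $\psi=-\phi$ on $\Op$. By \eqref{E:phi},
$\Delta\phi+b\cdot\nabla\phi=0$ in $\Omega$, where $b=\nabla\log(ug)$ in $\Op$
and $b=2\nabla\log u$ elsewhere. Assume that $M=\max_{\cOp}\phi>0$. The
function $Mu-v$ is nonnegative on $\cOp$, is annihilated by $L$ outside $\cOp$,
and has boundary data $Ms\ge0$. So it is nonnegative in $\Omega$, and $M$ is an
interior maximum of $\phi$. The strong maximum principle
\cite[Theorem 8.19]{GT} gives $v=Mu$, which contradicts $B_1v=0$. Thus
$\phi\le0$ on $\Op$, and likewise $\phi\ge0$. By \eqref{E:phi}, $h=0$.
\end{proof}

\section{Operator preliminaries}\label{S:prelim}

An operator $A$ between separable Hilbert spaces is \emph{left semi-Fredholm}
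if it has closed range and finite-dimensional kernel. Equivalently,
$\|h\|\le C\|Ah\|+\|Kh\|$ for some compact $K$. It is \emph{bounded below} if
it is also injective. Both properties survive small perturbations in norm.

\begin{lemma}\label{L:min}
Let $A(t)$ be norm differentiable at $t=0$, and let $A=A(0)$ be left
semi-Fredholm. If $\dim\ker A(t)\ge\dim\ker A$ for small $t$, then $A'(0)$ maps
$\ker A$ into the range of $A$.
\end{lemma}

\begin{proof}
Let $N=\ker A$. For small $t$, the operators $A(t)$ are uniformly bounded below
on $N^\perp$. So the orthogonal projection $\ker A(t)\to N$ is injective, and
hence onto. Given $\rho\in N$, choose $h_t\in N^\perp$ with
$A(t)(\rho+h_t)=0$. Then $\|h_t\|\le C\|A(t)\rho\|=O(t)$, so
$A(h_t/t)\to-A'(0)\rho$. The range of $A$ is closed.
\end{proof}

Let $X$ be a set of parameters $z$, each consisting of smooth coefficients and
of boundary data in $H^{1/2}(\partial\Omega)$. For $0\le\alpha<1$, let
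$\overline X^\alpha$ be its closure when the coefficients carry the $C^\alpha$
norm. The closure used in \cite{KS2} is $\overline X^0$. We call a family of
operators $\bA(z)$ \emph{regular} if it is norm continuous on
$\overline X^\alpha$ for each $\alpha>0$, and is norm continuous on
$\overline X^0$ once its target is enlarged to a product of copies of
$L^1(\Op)$.

\begin{definition}\label{D:gen}
A regular family is \textbf{generically stable} on $X$ if it is bounded below
on an open dense subset of $\overline X^\alpha$ for every $0<\alpha<1$, and is
injective on a dense $G_\delta$ subset of $\overline X^0$.
\end{definition}

\begin{lemma}\label{L:gen}
A regular family that is bounded below on a $C^\infty$-dense subset of $X$ is
generically stable on $X$.
\end{lemma}

\begin{proof}
Only the $G_\delta$ property needs an argument. Let $(h_j)$ be an orthonormal
basis of the domain. The set of $z$ for which $\ker\bA(z)$ contains some $h$
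with $\|h\|\le1$ and $\langle h,h_j\rangle\ge1/l$ is closed in $\overline X^0$,
by weak compactness. Injectivity fails exactly on the union of these sets over
$j,l\in\mathbb N$.
\end{proof}

\section{Linearized uniqueness in hybrid imaging}\label{S:uniq}

\subsection{Conductivity problems}

Let $\sigma$ be smooth and vanish outside $\Op$, and put $a=e^\sigma$. Let $u$
solve $\nabla\cdot(a\nabla u)=0$ with $u|_{\partial\Omega}=f$; the solution
with data $f_j$ is written $u_j$. The derivative of
$e^{2\sigma/p}|\nabla u|^2$ in the direction $\rho\in L^2(\Op)$ is
\[
A_f\rho=\tfrac2p\,e^{2\sigma/p}\big(\rho|\nabla u|^2+p\nabla u\cdot\nabla v\big),
\qquad -\nabla\cdot(a\nabla v)=\nabla\cdot(a\rho\nabla u),\quad v\in H^1_0(\Omega).
\]
Unless stated otherwise, $A_f\rho$ is observed on $\Op$ only.

As in the theory of composites \cite{Mi}, let $P$ be the orthogonal projection
of $L^2(\Omega)^n$ onto $\sqrt a\,\nabla H_0^1(\Omega)$. With
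$S=\sqrt a\,\nabla u$, the equation for $v$ says that
$\sqrt a\,\nabla v=-P(\rho S)$. Thus
\begin{equation}\label{E:A}
\tfrac p2\,a^{1-2/p}A_f\rho=\rho|S|^2-p\,S\cdot P(\rho S).
\end{equation}

\begin{lemma}\label{L:cont}
All the families of operators in Section \ref{S:uniq} are regular, and $A_f$ is
norm differentiable along smooth perturbations of $\sigma$.
\end{lemma}

The proof is in Section \ref{S:lemmas}. In the plane we use, as \cite{KS2}
does, the following theorem \cite{AN,BMN}: \emph{if $\Omega\subset\R^2$ is
convex and $\sigma$ is smooth, then the solutions with boundary values $x_1$
and $x_2$ have linearly independent gradients at every point of $\Omega$.}

\subsection{The range $0<p<1$}

\begin{theorem}\label{T:p}
Let $0<p<1$. If $\nabla u_1,\dots,\nabla u_m$ have no common zero in $\cOp$,
then $(A_{f_1},\dots,A_{f_m})$ is bounded below on $L^2(\Op)$. If $m=1$, it is
invertible.
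\end{theorem}

\begin{proof}
By \eqref{E:A},
\begin{equation}\label{E:coer}
\big\langle\tfrac p2\,a^{1-2/p}A_f\rho,\rho\big\rangle
=\|\rho S\|^2-p\|P(\rho S)\|^2\ge(1-p)\|\rho S\|^2 .
\end{equation}
Sum over $f_1,\dots,f_m$. For $m=1$, apply the Lax--Milgram lemma.
\end{proof}

The hypothesis holds at \emph{every} smooth parameter in
\cite[Theorem 4]{KS2}. There, either $n=2$ and $f=x_1$, or the gradients span
$\R^n$ on $\overline{\Omega''}$. Lemma \ref{L:gen} gives generic stability, and
invertibility is an open condition as well.

\subsection{Acousto-electric tomography: $p=2$}

Let $R=I-2P$. It is self-adjoint and unitary, and \eqref{E:A} becomes
\[
A_f\rho=S\cdot R(\rho S).
\]
In particular, $A_f$ is self-adjoint on $L^2(\Op)$. The derivative of
$a\nabla u_i\cdot\nabla u_j$ is
$A_{(f_i,f_j)}=\frac14(A_{f_i+f_j}-A_{f_i-f_j})$. Let $\bA$ be a finite list of
such operators, acting from $L^2(\Op)$ to $L^2(\Op)^N$. For $n=3$, the
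parameter set $X_m$ of \cite{KS2} is defined by requiring that, on
$\overline{\Omega''}$, the vectors $\nabla u_1,\dots,\nabla u_{m-1}$ span
$\R^3$ and $\nabla u_1,\nabla u_m$ be independent. These conditions are open.

\begin{theorem}\label{T:aet}
Let $n=2$ or $3$, and let $\bA$ contain $A_{f_1}$, $A_{f_m}$ and
$A_{(f_1,f_m)}$. If $\nabla u_1$ and $\nabla u_m$ are independent on $\cOp$,
then an arbitrarily $C^\infty$-small change of $\sigma$ inside $\Op$ makes
$\bA$ bounded below. Consequently, $\bA$ is generically stable
\begin{enumerate}
\item on the set of all smooth $\sigma$ vanishing outside $\Op$, if $n=m=2$,
$\Omega$ is convex, and $(f_1,f_2)=(x_1,x_2)$;
\item on $X_m$, if $n=3$.
\end{enumerate}
\end{theorem}

We need two lemmas, proved in Section \ref{S:lemmas}. For a unit vector $\xi$,
put $e_k=e^{ik\xi\cdot x}$, and let $R_\xi=I-2\xi\xi^T$ be the reflection in
$\xi^\perp$. Operators and the dot product are extended complex-linearly.

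\begin{lemma}\label{L:semi}
Under the hypotheses of Theorem \ref{T:aet}, $\bA$ is left semi-Fredholm.
\end{lemma}

\begin{lemma}\label{L:osc}
For $Y\in L^2(\Omega)^n$ we have $\bar e_kR(e_kY)\to R_\xi Y$ in $L^2$ as
$k\to\infty$. The convergence is uniform if $Y\in C_c^\infty(\Omega)^n$.
\end{lemma}

Theorem \ref{T:aet} follows from Lemmas \ref{L:gen} and \ref{L:semi} and the
next statement, which holds in any dimension.

\begin{proposition}\label{P:main}
Suppose that $\bA$ contains $A_{f_1}$ and is left semi-Fredholm, and that
$\nabla u_1\ne0$ on $\cOp$. Then an arbitrarily $C^\infty$-small change of
$\sigma$ inside $\Op$ makes $\bA$ injective, and hence bounded below.
\end{proposition}

\begin{proof}
The hypotheses persist on a small open neighborhood of $\sigma$ in
$\sigma+C_c^\infty(\Op)$. Replace $\sigma$ by a point of this neighborhood at
which $\dim\ker\bA$ is least, and let $\rho\in\ker\bA$ be real. We show that
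$\rho=0$. Write $A=A_{f_1}$ and $S=\sqrt a\,\nabla u_1$, and put
$W=R(\rho S)$. Then $S\cdot W=A\rho=0$ on $\Op$.

Let a prime denote differentiation in $\sigma$ in a direction
$\tau\in C_c^\infty(\Op)$. By Lemma \ref{L:min}, $\bA'\rho=\bA h$ for some $h$
with $\|h\|\le C\|\bA'\rho\|$, where $C$ does not depend on $\tau$. By
linearity, $\tau$ may be complex. Since $A$ is self-adjoint,
\begin{equation}\label{E:test}
|\langle A'\rho,\psi\rangle|=|\langle h,A\psi\rangle|
\le C\|\bA'\rho\|\,\|A\psi\|\qquad\text{for all }\psi\in L^2(\Op).
\end{equation}

To compute $A'$, note that $S'=\frac12\tau S-P(\tau S)=\frac12Z$, where
$Z=R(\tau S)$. Passing from $\sigma$ to $\sigma+t\tau$ multiplies the range of
$P$ by $e^{t\tau/2}$ and its kernel by $e^{-t\tau/2}$. Hence
$2P'=(I-P)\tau P+P\tau(I-P)$, that is, $2R'=R\tau R-\tau$. The product rule
gives
\begin{equation}\label{E:der}
2A'\rho=Z\cdot W+S\cdot R(\tau W+\rho Z)-\tau\rho|S|^2 .
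\end{equation}

\emph{First test: $\psi=\tau=\varphi e_k$, with real
$\varphi\in C_c^\infty(\Op)$.} By Lemma \ref{L:osc},
$\bar e_kZ\to\varphi R_\xi S$ uniformly. Apply that lemma again in
\eqref{E:der}. Since $R_\xi$ is symmetric and $R_\xi^2=I$, the terms containing
$\rho|S|^2$ cancel, and
\[
\bar e_kA'\rho\to\varphi\,W\cdot R_\xi S,\qquad
\bar e_kA\psi\to\varphi\,S\cdot R_\xi S\qquad\text{in }L^2(\Op).
\]
The first limit holds with any $f$ in place of $f_1$. By polarization,
$\limsup\|\bA'\rho\|\le\|\varphi w\|$ for some $w\in L^2(\Op)$ independent of
$\varphi$ and $\xi$. So \eqref{E:test} yields
\[
\Big|\int\varphi^2\,W\cdot R_\xi S\Big|\le C\|\varphi w\|\,\|\varphi\,S\cdot R_\xi S\|.
\]
Let $\varphi^2$ concentrate at a Lebesgue point of both $W$ and $w^2$. At
almost every point of $\Op$ we obtain
\[
|W\cdot R_\xi S|\le C|w|\,|S\cdot R_\xi S|\qquad\text{for every unit vector }\xi .
\]
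If $W\ne0$ at such a point, choose the reflection that sends $S$ to
$|S|W/|W|$. The left side is then $|W||S|>0$. The right side is zero, because
$S\cdot W=0$. Therefore $W=0$ on $\Op$.

\emph{Second test: $\psi=\rho$.} Now \eqref{E:test} gives
$\langle A'\rho,\rho\rangle=0$. By \eqref{E:der} and the symmetry of $R$,
\[
0=\int_{\Op}\big(2\rho\,Z\cdot W+\tau|W|^2-\tau\rho^2|S|^2\big)
=-\int_{\Op}\tau\rho^2|S|^2 .
\]
Since $\tau$ is arbitrary and $S\ne0$, we conclude that $\rho=0$.
\end{proof}

\subsection{Quantitative photoacoustic tomography}

Let $\sigma,\gamma\in C^\infty(\overline\Omega)$, $a=e^\sigma$, and
$L=-\nabla\cdot a\nabla+e^\gamma$. Let $Lu_j=0$ with
$u_j|_{\partial\Omega}=f_j$, for finitely many $j$. The derivative of the data
$e^\gamma u_j$ in the direction $(\rho,\nu)\in L^2(\Op)\oplus H^1_0(\Op)$ is
$e^\gamma d_j$, where
\[
d_j=\nu u_j+v_j,\qquad Lv_j=\nabla\cdot(a\rho\nabla u_j)-e^\gamma\nu u_j,
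\quad v_j\in H^1_0(\Omega).
\]

\begin{theorem}\label{T:qpat}
Suppose that $u_1>0$ on $\cOp$, and that the fields
$V_{jk}=u_k\nabla u_j-u_j\nabla u_k$ span $\R^n$ at every point of $\cOp$. Then
\[
\|\rho\|+\|\nu\|_{H^1}\le C\sum_j\|d_j\|_{H^1(\Op)} .
\]
\end{theorem}

\begin{proof}
Denote the sum on the right by $D$. We have $d_j\in H_0^1(\Omega)$ and
$Ld_j=0$ outside $\cOp$. So $\|d_j\|_{H^1(\Omega)}\le CD$, and
$\|Ld_j\|_{H^{-1}(\Omega)}\le CD$. Put $r=\rho-2\nu$. The product rule and
$Lu_j=0$ give
\begin{equation}\label{E:q}
Ld_j=a\nabla u_j\cdot\nabla r+u_j(e^\gamma r+L\nu).
\end{equation}
Hence $aV_{jk}\cdot\nabla r=u_kLd_j-u_jLd_k$. The fields span near the support
of $r$, so $\|\nabla r\|_{H^{-1}(\Omega)}\le CD$.

Solve $\Delta\phi=r$ in $H^2\cap H^1_0(\Omega)$, and let
$\chi\in C_c^\infty(\Omega)$ equal $1$ near $\cOp$. Then
\[
\|r\|^2=-\langle\nabla r,\chi\nabla\phi\rangle\le CD\|r\|,
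\]
so $\|r\|\le CD$. Dividing \eqref{E:q} for $j=1$ by $u_1$, we get
$\|L\nu\|_{H^{-1}(\Op)}\le CD$. Thus $\|\nu\|_{H^1}\le CD$, and finally
$\|\rho\|\le CD$.
\end{proof}

On the parameter set $X_{ML}$ of \cite[Theorem 8]{KS2}, the boundary data are
nonnegative and the fields span. Some $f_j$ is then nonzero, and its solution
is positive. So Theorem \ref{T:qpat} applies at \emph{every} point of
$X_{ML}$, and Lemma \ref{L:gen} gives generic stability. The additional
condition in \cite{KS2} on ratios of solutions is not needed.

\section{Proofs of the technical lemmas}\label{S:lemmas}

\subsection{Proof of Lemma \ref{L:cont}}

The inverse $H^{-1}\to H_0^1$ of each elliptic operator above depends smoothly
on the coefficients in the uniform norm. For $\alpha>0$, the interior Schauder
estimate shows that $u\in C^1(\cOp)$ depends smoothly on the $C^\alpha$
coefficients and on $f$. This proves the assertions other than continuity on
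$\overline X^0$.

For continuous coefficients, the elliptic operator is an isomorphism
$W_0^{1,q}\to W^{-1,q}$ for all $1<q<\infty$, and the corresponding interior
estimates hold \cite{Si}. So $u\in W^{1,4}(\Op)$ depends continuously on the
parameters, and so does the operator sending the perturbation to
$v\in W_0^{1,4/3}(\Omega)$. H\"older's inequality gives continuity into
$L^1(\Op)$. \qed

\subsection{Proof of Lemma \ref{L:semi}}

We use the Korn-type inequality of Aronszajn and Smith \cite{Sm}. \emph{Let
$Q_j(x,\partial)$ be finitely many homogeneous second order operators with
coefficients continuous on $\cOp$. Suppose that for each $x\in\cOp$ the
polynomials $Q_j(x,\zeta)$ have no common zero in $\mathbb C^n\setminus\{0\}$.
Then $\|\phi\|_{H^2(\Op)}\le C(\sum_j\|Q_j\phi\|_{L^2(\Op)}+\|\phi\|_{L^2(\Op)})$
for all $\phi\in H^2(\Op)$.}

Solve $\Delta\phi=\rho$ in $H^2\cap H^1_0(\Omega)$. Since
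$\Delta v_j=-\nabla\sigma\cdot\nabla v_j-\nabla u_j\cdot\nabla\rho$, the terms
with $\nabla\rho$ cancel in $\Delta(v_j+\nabla u_j\cdot\nabla\phi)$. By
interior regularity, $\|v_j+\nabla u_j\cdot\nabla\phi\|_{H^2(\Op)}\le C\|\rho\|$.
Up to compact operators on $L^2(\Op)$, we therefore have
$\nabla v_j=-(\nabla^2\phi)\nabla u_j$ and $A_{(f_i,f_j)}\rho=aQ_{ij}\phi$,
where
\[
Q_{ij}(x,\zeta)=(\nabla u_i\cdot\nabla u_j)\,\zeta\cdot\zeta
-2(\nabla u_i\cdot\zeta)(\nabla u_j\cdot\zeta).
\]
Suppose that these vanish for $i,j\in\{1,m\}$. By bilinearity, we may replace
$\nabla u_1,\nabla u_m$ by an orthonormal basis of their span, and take it as
the first two coordinate vectors. Then
$\zeta\cdot\zeta=2\zeta_1^2=2\zeta_2^2$ and $\zeta_1\zeta_2=0$. So
$\zeta_1=\zeta_2=0$ and $\zeta\cdot\zeta=0$, which forces $\zeta=0$ because
$n\le3$. The inequality now gives
$\|\rho\|\le C\|\phi\|_{H^2(\Op)}\le C\|\bA\rho\|+\|K\rho\|$ with $K$
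compact. \qed

\subsection{Proof of Lemma \ref{L:osc}}

Since $R$ is unitary, it suffices to treat $Y\in C_c^\infty(\Omega)^n$. We have
$P(e_kY)=\sqrt a\,\nabla z_k$, where $z_k\in H^1_0(\Omega)$ solves
$\nabla\cdot(a\nabla z_k)=\nabla\cdot(\sqrt a\,e_kY)$. Put
$y_k=e_k\,(\xi\cdot Y)/(ik\sqrt a)$. The terms of order $k$ cancel in
\[
\nabla\cdot\big(a\nabla(z_k-y_k)\big)=e_k(b_0+b_1/k),
\]
where $b_0,b_1$ are fixed smooth functions. The right side tends weakly to zero
in $L^q$; take $q>n$. Then $z_k-y_k\to0$ weakly in $W^{2,q}$, and hence
strongly in $C^1(\overline\Omega)$. Finally,
$\sqrt a\,\nabla y_k=e_k(\xi\cdot Y)\xi+O(1/k)$. \qed

\section{Remarks}\label{S:remarks}

The proofs above do not depend on these remarks.

\begin{enumerate}
\item \emph{The uniform norm.} The operators of Section \ref{S:uniq} are
bounded between the stated Hilbert spaces only on a meagre subset of
$\overline X^0$. So no nonempty open subset of $\overline X^0$ consists of
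injective operators between those spaces.

Indeed, the sets $\{\|\bA\|\le N\}$ are closed, by Lemma \ref{L:cont}. On $X$,
Lemma \ref{L:osc} shows that $\|\bA\|$ is large whenever some
$\sup_{\Op}|\nabla u_j|$ is large. It therefore suffices to make a gradient
arbitrarily large, within $X$, by changing $\sigma$ by at most $\epsilon$.

Take a nonzero smooth radial function $0\le b\le\epsilon$ supported in the unit
ball. Let $U(y)=h(|y|)y/|y|$ solve $\nabla\cdot(e^b\nabla U)=0$, with
$U-y\to0$ at infinity. Then $h,h'>0$, so $DU$ is invertible, and
$U=y-cy/|y|^n$ for $|y|>1$, with $c>0$. Add $b((\cdot-x)/\delta)$ to $\sigma$.
As $\delta\to0$, the small-inclusion limit (rescale, then use the energy and
Schauder estimates; cf.\ \cite{AK}) replaces each $\nabla u_j$ by
$DU((\cdot-x)/\delta)\nabla u_j+o(1)$, uniformly on $\overline{\Omega''}$. So
we stay in $X$. At distance $2\delta$ from $x$ in the direction of
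$\nabla u_j(x)$, the gradient has grown by the factor $h'(2)+o(1)$, and
$h'(2)>1$. Now repeat with disjoint bumps.

\item \emph{The cokernel in UMOT.} By \eqref{E:reg}, composing $dF$ with
$\Delta\circ(ug)^{-1}$ gives a Fredholm operator. Since $\Delta\circ(ug)^{-1}$
has infinite-dimensional kernel in $H^2(\Op)$, the operator $dF$ is not
Fredholm. Theorem \ref{T:umot} contains all the other assertions of
\cite[Theorem 1]{KS2}.

\item\label{R:list} \emph{The AET list for $n=3$.} The list displayed in
\cite[Theorem 6]{KS2} is $(A_{f_1},\dots,A_{f_{m-1}},A_{(f_1,f_m)})$. The
second deformation in the proof of \cite[Theorem 5]{KS2} also uses $A_{f_m}$,
and that theorem is false without it. Take $\sigma=0$ and
\[
(f_1,f_2,f_3,f_4)=(x_1+x_3,\ x_2+x_3,\ x_3-x_1,\ x_2).
\]
This is a point of $X_4$. For $\xi=(0,0,1)$, Lemma \ref{L:osc} gives
$\bA(\varphi e_k)\to0$, so the displayed list is not semi-Fredholm there.

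Proposition \ref{P:main} covers the displayed list at every point of $X_m$
where it is left semi-Fredholm, which the argument of \cite{KS2} also requires.
At the other points, with data on $\Op$ only, we make no claim.

If the data are known on all of $\Omega$, then $A_{f_1}$ alone is injective at
every point of $X_m$, by the hyperbolicity observed in \cite{Bal1}. Suppose
that $A_{f_1}\rho=0$ on $\Omega$ and $\rho\neq0$. Let $u=u_1$ attain its maximum
$t$ over $\operatorname{supp}\rho$ at $x_0$. On $\{u>t\}$ we have
$\nabla u\cdot\nabla v=0$. Testing the equation for $u$ with
$\min(v^2,1)\arctan(u-t)_+$ gives $v\nabla u=0$ there. Near $x_0$ we have
$\rho=-2\nabla u\cdot\nabla v/|\nabla u|^2$. Substituting this into the
equation for $v$ gives a homogeneous wave equation for which $\{u=t\}$ is
spacelike. Local uniqueness in the Cauchy problem gives $v=0$, and so
$\rho=0$, near $x_0$. This is a contradiction.

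\item \emph{Convexity and misprints.} In the plane, convexity is used only to
quote \cite{AN,BMN}. For other domains, Theorems \ref{T:p} and \ref{T:aet}
apply wherever their gradient conditions hold. The formulas printed in
\cite{KS2} for $A_{(f_1,f_2)}$ and for the QPAT derivative contain misprints;
we have used the actual derivatives of the data.
\end{enumerate}

\end{document}
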